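# A SHORT PROOF OF THE "ORACLE" INEQUALITY FOR MULTISCALE LOCAL CHANGE POINT DETECTION

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the "oracle" inequality of Spokoiny (2009) for volatility estimation by local change point (LCP) analysis. The proof rests on one observation: for centered normal laws, the smaller of the two Kullback–Leibler divergences is the square of a metric. The triangle inequality and a single change of measure then bound the error in this metric for an arbitrary predictable volatility process. The original inequality follows with its stated constants. No exponential deviation bound is used, and the estimates need not stay in a compact set.

**1. Introduction.** The LCP procedure estimates the current volatility by averaging squared returns over the longest recent interval in which no change point is found. The main result of Spokoiny (2009), Theorem 4.7 there, says that this estimate is nearly as accurate as the one based on the longest interval with a small modeling bias. The purpose of this paper is to simplify the proof.

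Selecting an estimate by successive tests goes back to Lepski (1990), and Mercurio and Spokoiny (2004) applied the idea to volatility. The usual analysis proves a "propagation" theorem and a "stability" theorem and then combines them [see also Belomestny and Spokoiny (2007) and Spokoiny and Vial (2009)]. The closest account to Spokoiny (2009) is Elagin (2008), who gives the same argument for exponential families. Both rely on two results of Polzehl and Spokoiny (2006). One is an exponential bound for the fitted likelihood, which is integrated into a moment bound. The other is a triangle inequality for the root of the Kullback–Leibler divergence, valid up to a factor on a compact parameter set.

The second result is applied to the estimates, although an average of squared Gaussian returns leaves every compact set with positive probability. For a related algorithm, Becker and Mathé (2013) made this requirement an explicit assumption and suggested projecting the estimates.

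We work instead with a genuine metric on $(0,\infty)$ which lies below the root of the divergence in both directions. The whole error is then bounded at once, for every sample, and one application of Jensen's inequality gives a risk bound (Theorem 4.1). Neither result of Polzehl and Spokoiny is needed, and there are no separate propagation and stability theorems. The range of the volatility enters only when we return to the Kullback–Leibler loss (Theorem 4.2). That step also closes the gap just described. Beyond calculus and Jensen's inequality, we use a classical bound for the digamma function and Doob's maximal inequality.

The geometric summation over scales, the logarithmic risk and the idea of paying the modeling bias for a change of measure are taken from Spokoiny (2009). Our form of the change of measure is the easy half of the variational formula of Donsker and Varadhan (1975). Building a metric by a subadditive transform is a standard device, used for instance by Nielsen (2020) for the Cauchy family. Chen, Chen and Rao (2008) study other metrics derived from Bregman divergences. The contribution here is the choice of the metric and its use for LCP.

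Section 2 contains the model and three short lemmas, and Section 3 recalls the procedure. Section 4 proves the "oracle" inequality and ends with remarks on its original formulation.

**2. Volatility model. Three elementary bounds.** The returns follow the equation
$$R_t=f(t)^{1/2}\varepsilon_t,$$
where the $\varepsilon_t$ are independent standard normal and $f(t)>0$ is measurable with respect to $\mathcal F_{t-1}=\sigma(R_1,\ldots,R_{t-1})$. We write $\mathbb E$ for the expectation in this model and $\mathbb E_\theta$ for the expectation when $f\equiv\theta$. Let $p(\cdot,\theta)$ be the density of $\mathcal N(0,\theta)$. The Kullback–Leibler divergence between $\mathcal N(0,x)$ and $\mathcal N(0,y)$ is
$$\mathcal K(x,y)=\{x/y-1-\log(x/y)\}/2.$$
For an interval $I$ of $N_I$ time points, put $L_I(\theta)=\sum_{t\in I}\log p(R_t,\theta)$ and $\tilde\theta_I=N_I^{-1}\sum_{t\in I}R_t^2$. Substitution gives
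$$L_I(\tilde\theta_I)-L_I(\theta)=N_I\mathcal K(\tilde\theta_I,\theta),\tag{2.1}$$
so $\tilde\theta_I$ is the maximum likelihood estimate.

2.1. *A metric below the divergence.* For $x,y>0$, define
$$d(x,y)=\min\{\mathcal K(x,y),\mathcal K(y,x)\}^{1/2}.$$

LEMMA 2.1. *The function $d$ is a metric on $(0,\infty)$, and*
$$\mathcal K(x,y)\le\max\{1,x/y\}\,d^2(x,y).\tag{2.2}$$

PROOF. Let $F(s)=e^s-1-s$, so that $2\mathcal K(x,y)=F(\log(x/y))$. For $s\ge0$,
$$F(-s)\le F(s)\le e^sF(-s),$$
because these functions equal $\sum_{n\ge2}b_ns^n/n!$ with $b_n=(-1)^n$, $1$ and $n-1$, respectively. The first inequality shows that $d(x,y)=g(|\log x-\log y|)$ with $g(s)=\{F(-s)/2\}^{1/2}$. The second then gives (2.2).

The function $g$ increases strictly from $g(0)=0$. The ratio $g(s)/s$ decreases, since $F(-s)/s^2=\int_0^1(1-v)e^{-vs}\,dv$. Hence $g(s+s')\le g(s)+g(s')$, and $d$ satisfies the triangle inequality. $\square$

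2.2. *Parametric risk.* Under homogeneity we only need the mean of the divergence.

LEMMA 2.2. *If $N_I<N_{I'}$, then*
$$\mathbb E_\theta\{\mathcal K(\tilde\theta_I,\theta)+\mathcal K(\tilde\theta_{I'},\theta)\}\le1/N_I.$$

PROOF. Put $n=N_I$ and $\psi=\Gamma'/\Gamma$. Binet's formula gives the classical bound $\log x-\psi(x)\le1/(2x)+1/(12x^2)$ for $x>0$ [Abramowitz and Stegun (1964), 6.3.21]. As $\tilde\theta_I/\theta$ has the law of $\chi^2_n/n$,
$$\mathbb E_\theta\mathcal K(\tilde\theta_I,\theta)=-\frac12\,\mathbb E\log\frac{\chi_n^2}{n}=\frac{\log(n/2)-\psi(n/2)}2\le\frac1{2n}+\frac1{6n^2}.$$
The last expression decreases in $n$. Its values at $n$ and $n+1$ add up to
$$\frac1n-\frac{n^2+n-1}{6n^2(n+1)^2}\le\frac1n.\qquad\square$$

2.3. *"Small modeling bias" and change of measure.* The modeling bias on $I$ is
$$\Delta_I(\theta)=\sum_{t\in I}\mathcal K(f(t),\theta).$$

LEMMA 2.3. *Let $\mathbb E\Delta_I(\theta)\le\Delta<\infty$. If $W\ge1$ is a function of $(R_t)_{t\in I}$, then*
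$$\mathbb E\log W\le\log\mathbb E_\theta W+\Delta.$$

PROOF. Put $Z=\prod_{t\in I}p(R_t,f(t))/p(R_t,\theta)$. Given $\mathcal F_{t-1}$, the return $R_t$ has density $p(\cdot,f(t))$. Integrating out the returns from the latest to the earliest therefore gives $\mathbb E(W/Z)=\mathbb E_\theta W$. Moreover,
$$\log Z=\Delta_I(\theta)+\frac12\sum_{t\in I}\{f(t)/\theta-1\}(\varepsilon_t^2-1).$$
Each $f(t)$ here is integrable, because $\mathcal K(\cdot,\theta)$ grows linearly. It is also independent of $\varepsilon_t$, so the last sum has mean zero. By Jensen's inequality,
$$\mathbb E\log W=\mathbb E\log(W/Z)+\mathbb E\log Z\le\log\mathbb E_\theta W+\Delta.\qquad\square$$

**3. The adaptive procedure.** We recall the construction of Spokoiny (2009). Fix a time $t^\diamond$ and positive integers $N_0<N_1<\cdots<N_{K+1}$. Let $\mathcal I_k=[t^\diamond-N_k,t^\diamond[$ and $\tilde\theta_k=\tilde\theta_{\mathcal I_k}$.

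3.1. *Change point tests.* A point $\tau$ divides an interval $I$ into the part $I'$ before $\tau$ and the remaining part $I''$. By (2.1), the likelihood ratio statistic for a change at $\tau$ is
$$T_{I,\tau}=L_{I'}(\tilde\theta_{I'})+L_{I''}(\tilde\theta_{I''})-L_I(\tilde\theta_I)=N_{I'}\mathcal K(\tilde\theta_{I'},\tilde\theta_I)+N_{I''}\mathcal K(\tilde\theta_{I''},\tilde\theta_I).$$
For $k=1,\ldots,K$, let $T_k$ be the maximum of $T_{\mathcal I_{k+1},\tau}$ over $\tau\in\mathcal I_k\setminus\mathcal I_{k-1}$. Given critical values $\mathfrak z_1,\ldots,\mathfrak z_K$, set
$$\kappa=\max\{k\le K:T_l\le\mathfrak z_l\text{ for }1\le l\le k\},\qquad\hat\theta=\tilde\theta_\kappa,\qquad\hat\theta_k=\tilde\theta_{\min\{\kappa,k\}}.$$
The estimate $\hat\theta_k$ depends only on the returns in $\mathcal I_{k+1}$. The split at $\tau=t^\diamond-N_j$ shows that $T_j\ge N_j\mathcal K(\tilde\theta_j,\tilde\theta_{j+1})$. Hence
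$$d(\tilde\theta_j,\tilde\theta_{j+1})\le(\mathfrak z_j/N_j)^{1/2},\qquad1\le j\le\kappa.\tag{3.1}$$

3.2. *"Propagation" condition.* For given $\alpha,r>0$, the critical values are chosen so that
$$\mathbb E_\theta|N_k\mathcal K(\tilde\theta_k,\hat\theta_k)|^r\le\alpha\mathfrak r_r,\qquad k\le K,\tag{3.2}$$
where $\mathfrak r_r=2r\Gamma(r)$. This requirement is part of the definition of the procedure. By scale invariance, it does not depend on $\theta$. The main result concerns $r=1/2$, for which $\mathfrak r_{1/2}=\sqrt\pi$.

**4. "Oracle" results.** Spokoiny (2009) works under the following two conditions (see Remark 4.1 on the second one).

(MD) There are constants $0<\mathfrak u_0\le\mathfrak u<1$ with $\mathfrak u_0\le N_{k-1}/N_k\le\mathfrak u$ for all $k$.

($\Theta$) The values of $f$ and $\theta$ belong to a set $\Theta$ such that $\mathfrak a^{-2}\le x/y\le\mathfrak a^2$ for all $x,y\in\Theta$, where $\mathfrak a\ge1$.

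Only the upper bound in (MD) will be used. As in that paper, write
$$c_{\mathfrak u}=(\mathfrak u^{-1/2}-1)^{-1}=\sum_{i\ge1}\mathfrak u^{i/2},\qquad\bar{\mathfrak z}_k=\max_{l\ge k}\mathfrak z_l,\qquad\Delta_k(\theta)=\Delta_{\mathcal I_{k+1}}(\theta).$$

4.1. *Accuracy in the metric $d$.* The first result does not require ($\Theta$).

THEOREM 4.1. *Assume* (MD) *and* (3.2) *with $r=1/2$. Let $k^*\le K$ and $\theta>0$ satisfy $\mathbb E\Delta_{k^*}(\theta)\le\Delta$. Then*
$$\mathbb E\log\biggl(1+\frac{N_{k^*}^{1/2}d(\hat\theta,\theta)}{\mathfrak r_{1/2}}\biggr)\le\log\biggl(1+\alpha+\frac{1+c_{\mathfrak u}\sqrt{\bar{\mathfrak z}_{k^*}}}{\mathfrak r_{1/2}}\biggr)+\Delta.$$

PROOF. Write $k=k^*$. If $\kappa\le k$, then $\hat\theta=\hat\theta_k$, and
$$d(\hat\theta,\theta)\le d(\tilde\theta_k,\theta)+d(\tilde\theta_k,\hat\theta_k).$$
If $\kappa>k$, then (3.1) and $N_j\ge N_k\mathfrak u^{k-j}$ give
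$$d(\hat\theta,\theta)\le d(\tilde\theta_{k+1},\theta)+\sum_{j=k+1}^{\kappa-1}(\mathfrak z_j/N_j)^{1/2}\le d(\tilde\theta_{k+1},\theta)+c_{\mathfrak u}(\bar{\mathfrak z}_k/N_k)^{1/2}.$$
In both cases $N_k^{1/2}d(\hat\theta,\theta)\le\zeta$, where
$$\zeta=\{N_k\mathcal K(\tilde\theta_k,\theta)+N_k\mathcal K(\tilde\theta_{k+1},\theta)\}^{1/2}+\{N_k\mathcal K(\tilde\theta_k,\hat\theta_k)\}^{1/2}+c_{\mathfrak u}\sqrt{\bar{\mathfrak z}_k}.$$
This variable depends only on the returns in $\mathcal I_{k+1}$. By Lemma 2.2, the concavity of the square root and (3.2),
$$\mathbb E_\theta\zeta\le1+\alpha\mathfrak r_{1/2}+c_{\mathfrak u}\sqrt{\bar{\mathfrak z}_k}.$$
Now apply Lemma 2.3 with $I=\mathcal I_{k+1}$ and $W=1+\zeta/\mathfrak r_{1/2}$. $\square$

4.2. *Accuracy in the Kullback–Leibler loss.* The next statement contains Theorem 4.7 of Spokoiny (2009), which has the larger term $\alpha$ in place of $\log(1+\alpha)$.

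THEOREM 4.2 ["Oracle" inequality]. *In addition to the conditions of Theorem 4.1, assume* ($\Theta$), *or merely that $f(t)\le\mathfrak a^2\theta$ on $\mathcal I_K$ for some $\mathfrak a\ge1$. Then*
$$\mathbb E\log\biggl(1+\frac{N_{k^*}^{1/2}\mathcal K^{1/2}(\hat\theta,\theta)}{\mathfrak a\mathfrak r_{1/2}}\biggr)\le\log\biggl(1+\frac{c_{\mathfrak u}\sqrt{\bar{\mathfrak z}_{k^*}}}{\mathfrak r_{1/2}}\biggr)+\Delta+\log(1+\alpha)+1.\tag{4.1}$$

PROOF. Let $m_n=n^{-1}\sum_{i=1}^n\varepsilon^2_{t^\diamond-i}$ and $M=\max\{1,m_1,\ldots,m_{N_K}\}$. Read in reverse order, the sample means $m_n$ form a nonnegative martingale with mean one. Doob's maximal inequality [Doob (1953), Chapter VII] gives $\mathbb P(M>e^s)\le e^{-s}$ for $s\ge0$. Hence $\mathbb E\log M\le1$.

Since $\hat\theta\le\mathfrak a^2\theta M$, inequality (2.2) yields $\mathcal K^{1/2}(\hat\theta,\theta)\le\mathfrak aM^{1/2}d(\hat\theta,\theta)$. Also $1+M^{1/2}v\le M^{1/2}(1+v)$ for $v\ge0$. Put $b=c_{\mathfrak u}\sqrt{\bar{\mathfrak z}_{k^*}}/\mathfrak r_{1/2}$. By Theorem 4.1, the left-hand side of (4.1) is at most
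$$\tfrac12+\log(1+\alpha+\pi^{-1/2}+b)+\Delta\le\tfrac12+\log\{(1+\pi^{-1/2})(1+\alpha)(1+b)\}+\Delta.$$
As $1+\pi^{-1/2}<1.6<e^{1/2}$, this proves (4.1). $\square$

If $\hat\theta$ is taken to lie in $\Theta$, as in the earlier proofs, one can replace $M$ by $1$ and omit the martingale argument.

4.3. *Relation to the original formulation.* The proof is complete. The remarks below explain how its conditions and constants match those of Spokoiny (2009).

REMARK 4.1. Condition ($\Theta$) is printed there as $\mathfrak a^2\le x/y\le\mathfrak a^{-2}$ with $\mathfrak a\le1$. The reciprocal constant must be meant. Otherwise the condition would persist as $\mathfrak a\to0$, while the left-hand side of (4.1) would tend to infinity. Elagin (2008) also takes $\mathfrak a\ge1$.

For the modeling bias we follow definition (2.4) of Spokoiny (2009), which is the one used in his proofs. The arguments of $\mathcal K$ are interchanged when it is recalled in Section 4.2 there.

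REMARK 4.2. The original theorem refers to ($\Theta$) only through the constant $\mathfrak a$, but a bound on $f$ cannot be omitted. Fix $\mathfrak a$, and take $N_0\ge2$, $K\ge k^*+2$ and all critical values equal to $\mathfrak z$. Let $f=\theta$ on $\mathcal I_{k^*+1}$ and $f=\theta e^{\sqrt{\mathfrak z}}$ at earlier times, so that $\Delta=0$.

Let $\mathfrak z\to\infty$. Condition (3.2) with $r=1/2$ eventually holds, by dominated convergence. For fixed innovations, each statistic
$$T_{I,\tau}=\tfrac12(N_I\log\tilde\theta_I-N_{I'}\log\tilde\theta_{I'}-N_{I''}\log\tilde\theta_{I''})$$
is $O(\sqrt{\mathfrak z})$. Thus eventually $\kappa=K$, and $\log\mathcal K(\hat\theta,\theta)\sim\sqrt{\mathfrak z}$. By Fatou's lemma, the left-hand side of (4.1) is at least of order $\sqrt{\mathfrak z}$, whereas the right-hand side is $O(\log\mathfrak z)$.

REMARK 4.3. We did not need the intermediate Theorem 4.6 of Spokoiny (2009), but the same tools give its two bounds in the following form. Assume (MD), (3.2) with any $r>0$, and $\mathbb E\Delta_k(\theta)\le\Delta$ for some $k\ge1$. Then
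$$\mathbb E\log\biggl(1+\frac{|N_k\mathcal K(\tilde\theta_k,\hat\theta_k)|^r}{\alpha\mathfrak r_r}\biggr)\le\log2+\Delta,\qquad N_k\mathcal K(\hat\theta_k,\hat\theta)\le\max\{1,\hat\theta_k/\hat\theta\}(1+c_{\mathfrak u})^2\bar{\mathfrak z}_k.$$
The first bound follows from Lemma 2.3 and (3.2). The second is trivial if $\kappa\le k$. Otherwise, sum (3.1) over $k\le j<\kappa$ and use (2.2). The maximum is at most $\mathfrak a^2$ when the estimates lie in $\Theta$.

The constant $1+c_{\mathfrak u}=(1-\sqrt{\mathfrak u})^{-1}$ is the one that the original summation produces and that Elagin (2008) states. The printed constant $c_{\mathfrak u}$ is too small for this pathwise bound. To see this, take $K=2$, $k=1$, $N_j=n^{j+1}$ and $\mathfrak z_1=\mathfrak z_2=1$, with $r=1/2$ and $\alpha$ large enough for (3.2). Let $R_t^2=x$ on $\mathcal I_1$ and $R_t^2=1$ at earlier times, where $N_1\mathcal K(x,1)=1/2$. Fitting each return separately shows that $T_{I,\tau}\le\sum_{t\in I}\mathcal K(R_t^2,1)=1/2$. Hence $\kappa=2$ and $\hat\theta=1+(x-1)/n$. As $n\to\infty$, all the estimates tend to $1$ and $N_1\mathcal K(\hat\theta_1,\hat\theta)\to1/2$, while $c_{\mathfrak u}\to0$. By continuity, the violation persists on an open set of samples.

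Theorems 4.1 and 4.2 do hold with the printed constant $c_{\mathfrak u}$, because our summation starts at $k^*+1$.

## REFERENCES

Abramowitz, M. and Stegun, I. A. (1964). *Handbook of Mathematical Functions*. National Bureau of Standards, Washington, DC.

Becker, S. and Mathé, P. (2013). A new perspective on the Propagation-Separation approach: Taking advantage of the propagation condition. WIAS Preprint 1766. arXiv:1302.1129.

Belomestny, D. and Spokoiny, V. (2007). Spatial aggregation of local likelihood estimates with applications to classification. *Ann. Statist.* **35** 2287–2311.

Chen, P., Chen, Y. and Rao, M. (2008). Metrics defined by Bregman divergences. *Commun. Math. Sci.* **6** 915–926.

Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

Doob, J. L. (1953). *Stochastic Processes*. Wiley, New York.

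Elagin, M. (2008). Locally adaptive estimation methods with application to univariate time series. arXiv:0812.0449.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

Mercurio, D. and Spokoiny, V. (2004). Statistical inference for time-inhomogeneous volatility models. *Ann. Statist.* **32** 577–602.

Nielsen, F. (2020). On Voronoi diagrams and dual Delaunay complexes on the information-geometric Cauchy manifolds. arXiv:2006.07020.

Polzehl, J. and Spokoiny, V. (2006). Propagation-separation approach for local likelihood estimation. *Probab. Theory Related Fields* **135** 335–362.

Spokoiny, V. (2009). Multiscale local change point detection with applications to value-at-risk. *Ann. Statist.* **37** 1405–1436. arXiv:0906.1698.

Spokoiny, V. and Vial, C. (2009). Parameter tuning in pointwise adaptation using a propagation approach. *Ann. Statist.* **37** 2783–2807.
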